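\documentclass{lmcs}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\ACC}{\mathit{ACC}}
\newcommand{\da}{\mathit{da}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Row}{\mathit{Row}}
\newcommand{\comb}{\mathit{comb}}
\newcommand{\code}{\mathit{code}}
\newcommand{\opn}{\mathit{open}}
\newcommand{\pat}{\mathit{pat}}
\theoremstyle{plain}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[The Degree of Ambiguity Is Not Computable]{The Degree of Ambiguity of Regular Infinite Tree Languages Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of ambiguity of a regular language of infinite trees measures how many accepting computations per input are needed to recognize it. Rabinovich and Tiferet showed that these degrees form a strict hierarchy, whose two highest levels are $\aleph_0$ and $2^{\aleph_0}$, and asked whether the degree of a given language can be computed.

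We show that it cannot. Deciding whether a regular tree language has an automaton with at most countably many accepting computations on every tree is $\Sigma^0_1$-complete. We also show that it is undecidable whether two regular tree languages can be separated by an unambiguous language. The same holds for separation by $k$-ambiguous, boundedly ambiguous, finitely ambiguous and countably ambiguous languages.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph*{Degrees of Ambiguity}
Nondeterminism can be measured by counting accepting computations. An automaton is \emph{$k$-ambiguous} if no input has more than $k$ of them, \emph{unambiguous} if this holds for $k=1$, and \emph{boundedly ambiguous} if it holds for some $k$. It is \emph{finitely} or \emph{countably ambiguous} if the set of accepting computations on each input is finite or countable, respectively. A language has one of these properties if some automaton for it does.

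For regular languages of finite words, finite trees and $\omega$-words, one accepting computation is always enough (see \cite{Arn83} for B\"uchi automata). Infinite trees behave differently. Using the undefinability of choice in monadic second-order logic (MSO) \cite{GS83}, Carayol, L\"oding, Niwi\'nski and Walukiewicz \cite{CLNW10} proved that the language ``some node is labeled by $a$'' has no unambiguous automaton. Rabinovich and Tiferet \cite{RT21} then showed that each of the values
\[ 1<2<3<\dots<\mathit{finite}<\aleph_0<2^{\aleph_0} \]
is the degree of ambiguity of some regular tree language.

The first question left open in \cite{RT21} is whether the degree of a given language can be computed. The corresponding questions about a given \emph{automaton} are decidable \cite{BKR10,RT21b}. For languages one has to quantify over all equivalent automata. The closest earlier work we know of is by Bilkowski and Skrzypczak \cite{BS13}, who gave a partial procedure for testing whether a language and its complement are both unambiguous. We answer the question in the negative.

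\begin{thm}[Uncomputability]\label{th:main}
The problem whether the language of a given parity tree automaton is countably ambiguous is $\Sigma^0_1$-complete. Hence, the degree of ambiguity of a regular tree language is not computable. This remains true for languages that are definable in weak MSO and are known to have degree $\aleph_0$ or $2^{\aleph_0}$.
\end{thm}

A language $S$ \emph{separates} $L_1$ from $L_2$ if $L_1\subseteq S$ and $S\cap L_2=\emptyset$. Clemente and Skrzypczak \cite{CS21} proved that separability of regular tree languages by deterministic automata, and by game automata, is decidable. Our second result shows that decidability is lost at the first level of the ambiguity hierarchy, and is not regained before the last one.

\begin{thm}[Separation]\label{th:sep}
Let $\mathfrak{C}$ be a class of countably ambiguous tree languages that contains all unambiguous ones. It is undecidable, given regular tree languages $L_1$ and $L_2$, whether some language in $\mathfrak{C}$ separates $L_1$ from $L_2$.
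\end{thm}

\paragraph*{On the Proof}
An unambiguous automaton can check that a tree has no $a$, that it has exactly one $a$, or nothing at all. We write these three tests as $0$, $1$ and $*$. We first show that for every automaton there is a tree $g$ such that an unambiguous state that accepts $g$ must also accept a tree of each of the first two kinds. Thus $g$ forces the test $*$.

On a finite row of subtrees, a computation then behaves like a word over $\{0,1,*\}$, that is, like a subcube of a Boolean cube. Suppose that two such subcubes intersect and that the row is repeated infinitely often. To avoid uncountably many computations, the automaton has to handle both subcubes by one computation, and this computation accepts the least subcube containing them. Iterating this merging compares distant parts of a row letter by letter, which is enough to encode the infinite Post Correspondence Problem.

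Several ingredients have precedents. Computations of an unambiguous automaton are glued along a labeling by types in \cite{BS13}, and counted by grafting on an antichain in \cite{RT21}. Our use of a covering pair of equivalences, a minimal idempotent and a compatible order is borrowed from tame congruence theory \cite{HM88}. Kuperberg \cite{Kup23} obtained undecidability from letters that stand for several other letters, in the setting of positive first-order logic. Our last pumping step is in the style of the undecidability proofs for regular separability in \cite{SW76,Boj17}.

\paragraph{Organization of the Paper:}
Section~\ref{sect:prel} fixes notation. Section~\ref{sect:hide} constructs the tree $g$. Section~\ref{sect:patterns} relates countable ambiguity to a covering problem for subcubes, and Section~\ref{sect:cover} shows that this problem is undecidable. Theorems~\ref{th:main} and~\ref{th:sep} are derived in Section~\ref{sect:final}. Section~\ref{sect:concl} lists open questions.

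\section{Preliminary}\label{sect:prel}

\subsection{Trees and Automata}
We follow the notation of \cite{RT21}. A \emph{tree} over a finite alphabet $\Sigma$ is a map $t:\{l,r\}^*\to\Sigma$. Its subtree at a node $v$ is $t_{\geq v}$. The tree with all labels equal to $c$ is $t_c$. An \emph{antichain} is a set of nodes none of which is a prefix of another. To \emph{graft} a tree at $v$ is to put it in place of $t_{\geq v}$.

A \emph{parity tree automaton} (PTA) is a tuple $\cA=(Q,\Sigma,Q_I,\delta,\mathbb{C})$ with $Q$ finite, $Q_I\subseteq Q$, $\delta\subseteq Q\times\Sigma\times Q\times Q$ and a coloring $\mathbb{C}:Q\to\nat$. A \emph{computation} on $t$ is a map $\phi:\{l,r\}^*\to Q$ with $\phi(\epsilon)\in Q_I$ and $(\phi(v),t(v),\phi(vl),\phi(vr))\in\delta$ for all $v$. It is \emph{accepting} if on every branch the largest color seen infinitely often is even. We write $\ACC(\cA,t)$ for the set of accepting computations, $L(\cA)$ for the accepted language, and $\da(L)$ for the least degree of ambiguity of a PTA for $L$. By Rabin's theorem \cite{Rab69}, MSO-formulas can be effectively translated to PTA, and equivalence of PTA is decidable.

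Let $\cA_q$ be $\cA$ with $q$ as its only initial state. The state $q$ \emph{accepts} $t$ if $\cA_q$ does, and $q$ is \emph{unambiguous} if $\cA_q$ is.

\paragraph{Grafting Computations}
Let $\phi\in\ACC(\cA,t)$, let $Y$ be an antichain, and let $\phi_y\in\ACC(\cA_{\phi(y)},t_y)$ for $y\in Y$. Grafting each $\phi_y$ at $y$ gives an accepting computation on the tree obtained by grafting each $t_y$ at $y$. We use this without further mention.

\begin{lem}\label{lem:states}
Let $\phi\in\ACC(\cA,t)$.
\begin{enumerate}
\item If $\cA$ is unambiguous, then all states of $\phi$ are unambiguous.
\item If $\cA$ is countably ambiguous and $Y$ is an antichain, then $\phi(y)$ is unambiguous for all but finitely many $y\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
At a node with an ambiguous state, graft a tree that has two accepting computations from this state. Doing so once gives two accepting computations of $\cA$ on one tree. Doing so at infinitely many nodes of an antichain gives $2^{\aleph_0}$ of them.
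\end{proof}

\subsection{Finite Semigroups}
For a finite semigroup $V$, let $V^1$ be $V$ with an identity adjoined. The ideal of $u\in V$ is $V^1uV^1$. We need three standard facts about Green's relations \cite{PP04}.
\begin{enumerate}
\item[(S1)] If $uw$ and $u$ have the same ideal, then $u=uws$ for some $s\in V^1$.
\item[(S2)] If $e$ is idempotent and $f\in eVe$ has the same ideal as $e$, then some power of $f$ equals $e$.
\item[(S3)] $V$ has an idempotent $\kappa$ such that $\kappa V\kappa$ is a group with identity $\kappa$.
\end{enumerate}

\subsection{The Infinite Post Correspondence Problem}
An instance of $\omega$-PCP is a pair of morphisms $h_1,h_2:J^*\to\{1,2\}^*$ that map letters to non-empty words. A \emph{solution} is an $\omega$-word $j\in J^\omega$ with $h_1(j)=h_2(j)$.

\begin{thm}[Ruohonen \cite{Ruo85}, Finkel \cite{Fin15}]\label{th:pcp}
The problem whether an instance of $\omega$-PCP has a solution is undecidable; more precisely, it is $\Pi^0_1$-complete.
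\end{thm}

\begin{lem}\label{lem:konig}
An instance has a solution iff the lengths of the common prefixes of $h_1(j)$ and $h_2(j)$, for $j\in J^*$, are unbounded.
\end{lem}
\begin{proof}
The prefixes of a solution give unbounded lengths. Conversely, let $P$ be the set of $j\in J^*$ such that one of $h_1(j),h_2(j)$ is a prefix of the other. This set is prefix-closed. Let $\mu$ bound the lengths of the images of letters. If $h_1(j)$ and $h_2(j)$ have a common prefix of length $n\mu$, then the first $n$ letters of $j$ form a word in $P$. So $P$ is infinite, and K\"onig's Lemma gives a solution.
\end{proof}

\section{Hiding a Letter from Unambiguous States}\label{sect:hide}

This section is devoted to the following proposition.

\begin{prop}[Hiding]\label{prop:hide}
Let $\cA$ be a PTA whose alphabet contains $a$ and $c$. There are $\{a,c\}$-labeled trees $g$ and $s_1$ such that $g$ has an $a$-labeled node, $s_1$ has exactly one, and every unambiguous state of $\cA$ that accepts $g$ accepts both $t_c$ and $s_1$.
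\end{prop}

The part about $t_c$ alone follows from the results of \cite{RT21}. We need a single $g$ that works for both $t_c$ and $s_1$, and we prove this directly, without using the undefinability of choice.

By Lemma~\ref{lem:states}(1), deleting the ambiguous states does not change the accepting computations that start in the remaining ones. So we assume that \emph{all states of $\cA$ are unambiguous}. All trees in this section are $\{a,c\}$-labeled.

\subsection{Types}
The \emph{type} $\tp(t)$ of a tree is the set of states that accept it. A \emph{context} $C$ is a tree with a hole at a node other than the root. Filling the hole gives a tree $C[t]$ or a context $CC'$, and an infinite product $C_1C_2\cdots$ is a tree.

The type of $C$ is the set of triples $(p,i,q)$ for which there is a computation on $C$ that has $p$ at the root and $q$ at the hole, is accepting on all infinite branches, and has $i$ as its largest color on the path to the hole (the hole excluded). The following facts are immediate.
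\begin{enumerate}
\item[(T1)] If the subtrees at an antichain are replaced by trees of larger or equal types, then the type of the whole tree does not decrease. If they are replaced by trees of equal types, it does not change. The same holds for contexts, for antichains of nodes incomparable with the hole.
\item[(T2)] The types of contexts form a finite semigroup that acts on the types of trees. The type of $CCC\cdots$ depends only on the type $v$ of $C$, and we denote it by $v^\infty$. We have $v\cdot v^\infty=v^\infty=(v^n)^\infty$ for all $n\geq1$.
\end{enumerate}

Call a tree $t$ \emph{neutral} if $\tp(t)\subseteq\tp(t_c)$. By (T1), grafting neutral trees at an antichain of $t_c$ gives a neutral tree. Call a context \emph{neutral} if the path to its hole is labeled by $c$ and all subtrees hanging off this path are neutral. Neutral contexts are closed under composition and send neutral trees to neutral trees.

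Let $S$ be the semigroup of types of neutral contexts. By (S3), fix a neutral context $E$ whose type $\kappa$ is idempotent and such that $\kappa S\kappa$ is a group. Define
\[ M:=\{\tp(E[t])\mid t\text{ is a tree}\},\qquad Z:=\{m\in M\mid m\subseteq\tp(t_c)\}. \]
The set $Z$ is non-empty, since it contains $\tp(E[t_c])$.

\begin{lem}\label{lem:MZ}
$M=Z$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:hide} from Lemma~\ref{lem:MZ}]
Let $s$ have $a$ at the root and $c$ elsewhere, and let $g:=E[s]$. By the lemma, $\tp(g)\subseteq\tp(t_c)$. Obtain $s_1$ from $g$ by replacing every subtree that hangs off the path of $E$ by $t_c$. Then $s_1$ has exactly one $a$, and $\tp(g)\subseteq\tp(s_1)$ by (T1).
\end{proof}

\paragraph{On the Proof of Lemma~\ref{lem:MZ}}
For the rest of the section, assume that $M\neq Z$. We will build a tree of some type $x\notin Z$ out of neutral trees and copies of a tree of type $x$, in such a way that changing any single copy has no effect on the type. Unfolding this construction forever removes all the copies and leaves a neutral tree. Unambiguity will show that this tree is still accepted by every state in $x$, which is a contradiction.

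\subsection{Terms}
For each $m\in M$ fix a tree $t_m$ of type $m$. Let $c(t,t')$ be the tree with root label $c$ and immediate subtrees $t$ and $t'$. Define
\[ m\oplus n:=\tp(E[c(t_m,t_n)])\in M. \]

\begin{claim}\label{cl:perm}
For $z\in Z$, the maps $m\mapsto z\oplus m$ and $m\mapsto m\oplus z$ are permutations of $M$ that preserve $Z$ and $M\setminus Z$.
\end{claim}
\begin{proof}
Each map is the action of an element $\kappa v$ with $v\in S$. Since $\kappa$ is the identity on $M$, it is also the action of the group element $\kappa v\kappa$. So it is a permutation. It maps the finite set $Z$ into itself, and therefore preserves the complement as well.
\end{proof}

A \emph{term} is a finite or infinite binary tree in which the root has two children, every other node has zero or two children, and the leaves are labeled by elements of $M$. The \emph{tree of a term} is obtained by replacing each inner node by $E[c(\cdot,\cdot)]$ and each leaf $m$ by $t_m$. Its type is the \emph{value} of the term, and belongs to $M$. Making a hole in place of one leaf gives the \emph{context of this leaf}.

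By (T1), we may replace leaves by terms of the same values without changing the value of the whole term. The type of the context of a new leaf is then the product of the types of the outer and inner leaf contexts. A term all of whose leaves are in $Z$ has its value in $Z$.

For $x\in M$, let $\langle x\rangle$ be the set of values of terms with leaves in $Z\cup\{x\}$. It contains $Z\cup\{x\}$, because some power of $m\mapsto m\oplus z$ is the identity. Every term with leaves in $\langle x\rangle$ has its value in $\langle x\rangle$. Let $N$ be an inclusion-minimal set of the form $\langle x\rangle$ with $x\notin Z$. By minimality,
\begin{equation}\label{eq:regen}
\langle x\rangle=N\quad\text{for every }x\in N\setminus Z.
\end{equation}
From now on all terms have their leaves in $N$. A leaf is \emph{proper} if its label is not in $Z$.

Let $V$ be the set of types of leaf contexts. It is a finite semigroup acting on $N$. For $n\in N$, the maps $m\mapsto n\oplus m$ and $m\mapsto m\oplus n$ on $N$ are actions of elements of $V$. An infinite product of leaf contexts is the tree of a term, so its type is in $N$. In particular, $v^\infty\in N$ for $v\in V$.

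A relation on $N$ is \emph{invariant} if every $v\in V$ preserves it. Let $\gamma$ be an invariant equivalence. An element $v\in V$, or a context of type $v$, is \emph{$\gamma$-constant} if $v\cdot N$ lies in one $\gamma$-class. A product with a $\gamma$-constant factor is $\gamma$-constant. A \emph{$\gamma$-term} is a term whose value is not in $Z$ and all of whose proper leaves have $\gamma$-constant contexts.

\begin{claim}\label{cl:move}
If a $\gamma$-term exists, then for all $x,y\in N\setminus Z$ there is a $\gamma$-term with value $y$ and leaves in $Z\cup\{x\}$.
\end{claim}
\begin{proof}
Let $T$ be a $\gamma$-term with value $y_0$. By \eqref{eq:regen}, we can replace its proper leaves by terms with leaves in $Z\cup\{x\}$. By \eqref{eq:regen} again, there is a term with value $y$ and leaves in $Z\cup\{y_0\}$. Substitute the modified $T$ for its proper leaves. The context of each proper leaf of the result has a $\gamma$-constant factor.
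\end{proof}

\subsection{Making the Leaf Contexts Constant}

\begin{lem}\label{lem:const}
There is a $\gamma$-term for $\gamma$ the equality relation on $N$.
\end{lem}
\begin{proof}
If $x\in N\setminus Z$ and $z\in Z$, then $x\oplus z$ is a $\gamma$-term for $\gamma=N\times N$, by Claim~\ref{cl:perm}. Let $\gamma$ be a minimal invariant equivalence for which a $\gamma$-term exists. Suppose that $\gamma$ is not equality, and let $\theta$ be maximal among the invariant equivalences strictly contained in $\gamma$. We reach a contradiction by constructing a $\theta$-term.

Say that $v\in V$ \emph{collapses} if $m\mathrel\gamma m'$ implies $vm\mathrel\theta vm'$. Say that $v$ is \emph{active} if it is $\gamma$-constant and does not collapse. Suppose that no element is active. Take a $\gamma$-term with value $x$ and leaves in $Z\cup\{x\}$, and substitute it for its own proper leaves. The result is a $\theta$-term. So we may assume that active elements exist.

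\medskip\noindent\emph{Step 1: There is an active idempotent $e$ such that every active $f\in eVe$ has a power equal to $e$.}

Choose an active $u$ whose ideal is minimal. Consider the equivalence generated by $\theta$ and the pairs $(vum,vum')$, where $v\in V^1$ and $m\mathrel\gamma m'$. It is invariant, is contained in $\gamma$, and strictly contains $\theta$. Hence it equals $\gamma$. Since $u$ does not collapse, it sends one of the generating pairs outside $\theta$. So $uvu$ is active for some $v\in V^1$.

By minimality and (S1), $u=uvus$ for some $s\in V^1$. Therefore $u=(uv)^nus^n$ for all $n$. Choose $n$ such that $e:=(uv)^n$ is idempotent. Then $eu=u$. The element $e$ is $\gamma$-constant and fixes $u\cdot N$ pointwise, so it is active. By minimality, every active $f\in eVe$ has the same ideal as $u$ and as $e$. Now (S2) applies.

\medskip\noindent\emph{Step 2: There is an invariant preorder $\preceq$ whose symmetric part is $\theta$ and whose connected components are the $\gamma$-classes.}

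Let $y:=e^\infty$, so that $ey=y$. Since $e$ is active, there is $x\in e\cdot N$ that is $\gamma$-equivalent but not $\theta$-equivalent to $y$. Let $\preceq$ be the transitive closure of
\[ \theta\cup\{(vx,vy)\mid v\in V^1\}. \]
This is an invariant preorder contained in $\gamma$, and $x\preceq y$.

We show that the set $H:=\{m\in N\mid em\mathrel\theta y\}$ is upward closed. It is a union of $\theta$-classes. Suppose that $vx\in H$, and put $f:=eve$. Then $fx=evx$ is $\theta$-equivalent to $y$, and $fy=evy$. If $f$ is not active, then it collapses, so $fy\mathrel\theta fx\mathrel\theta y$. If $f$ is active, then $e$ is a power of $f$, so $y=f^\infty$ and $fy=y$. In both cases $vy\in H$.

Since $y\in H$ and $x\notin H$, we have $y\not\preceq x$. The symmetric part of $\preceq$ is therefore an invariant equivalence that contains $\theta$ and is strictly contained in $\gamma$. So it equals $\theta$. The equivalence generated by $\preceq$ is invariant, is contained in $\gamma$ and strictly contains $\theta$. So it equals $\gamma$.

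\medskip\noindent\emph{Step 3: Construction of a $\theta$-term.}

Call $p\in N$ \emph{maximal} if $p\preceq m$ implies $p\mathrel\theta m$, and define \emph{minimal} elements dually.

\smallskip\noindent\emph{Case 1: $N\setminus Z$ contains a maximal element $p$ and a minimal element $n$.}
For $j\geq1$, let $A_j$ be the set of endpoints $m_j$ of alternating chains $n\preceq m_1\succeq m_2\preceq\cdots$ with $j$ steps. Let $B_j$ be the set of endpoints of alternating chains $p\succeq m_1\preceq m_2\succeq\cdots$ with $j$ steps. Let $A_0$ and $B_0$ be the $\theta$-classes of $n$ and $p$.

If $w\in V$ and $wn=p$, then $w\cdot A_j\subseteq B_{j-1}$ for $j\geq 1$. Indeed, $w$ maps the first step of the chain to $p\preceq wm_1$, and this step can be dropped because $p$ is maximal. Dually, $wp=n$ implies $w\cdot B_j\subseteq A_{j-1}$.

For large $j$, the set $A_j$ is the whole $\gamma$-class of $n$. So the contexts of the proper leaves of a $\gamma$-term with value $n$ map $N$ into $A_j$. By \eqref{eq:regen}, there is a term with value $p$ and leaves in $Z\cup\{n\}$. Substitute the $\gamma$-term for its proper leaves. We get a term with value $p$ in which the contexts of the proper leaves map $N$ into $B_{j-1}$. Continue, exchanging the roles of $p$ and $n$ each time. After $j$ substitutions we have a $\theta$-term.

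\smallskip\noindent\emph{Case 2: All minimal elements are in $Z$, or all maximal elements are in $Z$.}
The two alternatives are dual, so assume the first. Let $p$ be any maximal element. For $z\in Z$, the map $m\mapsto m\oplus z$ is a monotone permutation of the finite set $N$. It is therefore an automorphism of $\preceq$, and $p\oplus z$ is maximal.

Every $m\in N$ lies above some $z\in Z$. Then $p\oplus z\preceq p\oplus m$, so these two elements are $\theta$-equivalent. It follows that $p\oplus m$ is maximal for every $m$. It also follows that $m\preceq m'$ implies $(p\oplus m)\mathrel\theta(p\oplus m')$, since the same $z$ serves for both. By Step~2, the map $m\mapsto p\oplus m$ collapses. Symmetrically, so does $m\mapsto m\oplus p$.

As $\gamma\neq\theta$, no power of a collapsing map is the identity. So $p\notin Z$, by Claim~\ref{cl:perm}. Thus no maximal element is in $Z$, and in particular $p\oplus p\notin Z$. Substituting a $\gamma$-term with value $p$ for both leaves of $p\oplus p$ gives a $\theta$-term.
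\end{proof}

\subsection{Finishing the Proof of Lemma~\ref{lem:MZ}}
Fix $x\in N\setminus Z$. By Lemma~\ref{lem:const} and Claim~\ref{cl:move}, there is a term $T$ with value $x$ and leaves in $Z\cup\{x\}$ such that the context of every proper leaf maps all of $N$ to $x$. Let $t$ be the tree of $T$. Substitute $T$ for its own proper leaves infinitely many times, and let $t^*$ be the tree of the resulting term. All leaves of that term are in $Z$, so $t^*$ is neutral. We show that $x\subseteq\tp(t^*)$, which contradicts $x\notin Z$.

For $q\in x$, let $\phi_q$ be the unique accepting computation from $q$ on $t$. Its states at the proper leaves accept $t_x$, so they belong to $x$. Given $q_0\in x$, we can therefore define a computation $\phi$ on $t^*$ as follows. Use $\phi_{q_0}$ on the first copy of $T$, and use $\phi_q$ on each further copy that is entered in state $q$.

A branch that eventually stays in one copy is accepting. Consider a branch that passes through infinitely many copies. Let $C_0,C_1,\dots$ be the contexts in $T$ of the proper leaves that it crosses, and let $q_0,q_1,\dots$ be the states in which it enters the copies. Put $t^{(i)}:=C_iC_{i+1}\cdots$. All these trees have types in $N$, and $t^{(i)}=C_i[t^{(i+1)}]$. Hence they all have type $x$.

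Let $\psi$ be the accepting computation from $q_0$ on $t^{(0)}$. Suppose that $\psi$ has state $q_i$ at the root of $t^{(i)}$. Its state at the hole of $C_i$ belongs to $\tp(t^{(i+1)})=x$. So its restriction to $C_i$ extends to an accepting computation from $q_i$ on $C_i[t_x]=t$. Since $q_i$ is unambiguous, this computation is $\phi_{q_i}$. In particular, $\psi$ has state $q_{i+1}$ at the root of $t^{(i+1)}$.

By induction, $\phi$ and $\psi$ have the same states along our branch, so the branch is accepting. Thus $q_0$ accepts $t^*$. This proves Lemma~\ref{lem:MZ} and Proposition~\ref{prop:hide}. \qed

\section{Patterns and Countable Ambiguity}\label{sect:patterns}

Let $\Gamma$ be a finite alphabet that contains neither $a$ nor $c$.

\begin{defi}[Patterns]
A \emph{pattern over} $z\in\Gamma^+$ assigns $0$, $1$ or $*$ to each position of $z$. We regard it as a word over $\Gamma\times\{0,1,*\}$. Let $\pi$ and $\pi'$ be patterns over the same word.
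\begin{itemize}
\item $\pi\sqsubseteq\pi'$ if $\pi'$ is obtained from $\pi$ by changing some entries to $*$.
\item $\pi$ and $\pi'$ are \emph{compatible} if no position has $0$ in one of them and $1$ in the other.
\item The \emph{join} $\pi\vee\pi'$ keeps the entries on which they agree and has $*$ elsewhere.
\end{itemize}
Patterns over different words are incompatible.
\end{defi}

The join is the least upper bound for $\sqsubseteq$. Compatible patterns stay compatible when they are increased. We use the same terminology for plain words of equal length over $\{0,1,*\}$.

\begin{defi}[Cover]
Let $K$ and $B$ be regular sets of patterns. A \emph{cover} of $(K,B)$ is a regular set $U$ of patterns such that:
\begin{enumerate}
\item distinct members of $U$ are incompatible;
\item every member of $K$ is $\sqsubseteq$ some member of $U$;
\item no member of $U$ is compatible with a member of $B$.
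\end{enumerate}
\end{defi}

\paragraph{Rows and Combs}
We now work with trees over $\Gamma\cup\{a,c\}$. A \emph{row} over $z=z_0\dots z_{n-1}\in\Gamma^+$ is a tree $t$ such that $t_{\geq l^n}=t_c$ and, for $i<n$, $t(l^i)=z_i$ and $t_{\geq l^ir}$ is $\{a,c\}$-labeled. The subtree $t_{\geq l^ir}$ is the $i$-th \emph{slot}.

The row \emph{matches} a pattern over $z$ if its slots have no $a$ where the pattern has $0$, and exactly one $a$ where the pattern has $1$. A row cannot match two incompatible patterns. For a set $P$ of patterns, $\Row(P)$ is the set of rows that match a member of $P$.

For rows $t_0,t_1,\dots$, the tree $\comb(t_0,t_1,\dots)$ has $c$ along the leftmost branch and has $t_i$ as its subtree at $l^ir$. We call such trees \emph{combs}.

Fix regular sets $K$ and $B$ such that no member of $K$ is compatible with a member of $B$. Then $\Row(K)\cap\Row(B)=\emptyset$. Define the following languages of combs:
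\begin{itemize}
\item $L_1$: all rows are in $\Row(K)$.
\item $L_2$: for some $n\geq0$, the first $n$ rows are in $\Row(K)$ and the others are in $\Row(B)$.
\item $L_3$: some row is outside $\Row(K)\cup\Row(B)$.
\item $L:=L_1\cup L_3$.
\end{itemize}
A row has finitely many slots, so weak MSO definitions of these languages can be computed from word automata for $K$ and $B$. Note that $L$ separates $L_1$ from $L_2$.

\begin{prop}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item $(K,B)$ has a cover.
\item An unambiguous language separates $L_1$ from $L_2$.
\item $L$ is countably ambiguous.
\item A countably ambiguous language separates $L_1$ from $L_2$.
\end{enumerate}
\end{prop}

Clearly, each of (2) and (3) implies (4). The remaining implications are proved in the next two subsections.

\subsection{From a Cover to Automata}
Over $\{a,c\}$, the set of all trees and the set $\{t_c\}$ have deterministic automata. The set of trees with exactly one $a$ has an unambiguous automaton, which guesses the path to the $a$. The set of trees with at least two $a$'s has a countably ambiguous automaton, which guesses the paths to two of them and is deterministic elsewhere.

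Let $U$ be a cover. An automaton for $\Row(U)$ guesses a pattern along the leftmost branch, runs a deterministic word automaton for $U$ on it, and tests each slot as the pattern prescribes. A row matches at most one member of $U$, so this automaton is unambiguous. Hence the language $S$ of combs with all rows in $\Row(U)$ is unambiguous. Since $\Row(K)\subseteq\Row(U)$ and $\Row(U)\cap\Row(B)=\emptyset$, it separates $L_1$ from $L_2$. This proves (2).

A comb in $S$ has no row in $\Row(B)$, so it belongs to $L_1$ or to $L_3$. Thus $L=S\cup L_3$. Countably ambiguous languages are closed under finite unions, by taking disjoint unions of automata. So for (3) it suffices to show that $L_3$ is countably ambiguous.

Record for each slot of a row whether it has zero, one, or at least two $a$'s. Being outside $\Row(K)\cup\Row(B)$ is a regular property of the resulting word over $\Gamma\times\{0,1,2\}$. An automaton for $L_3$ guesses the index of one row, guesses this word for that row, and verifies it using the automata above. It checks deterministically that the other subtrees hanging off the leftmost branch are rows. A computation is determined by finitely many choices, each from a countable set. This proves (3).

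\subsection{From a Countably Ambiguous Automaton to a Cover}
Let $\cA$ be a countably ambiguous PTA with $L_1\subseteq L(\cA)$ and $L(\cA)\cap L_2=\emptyset$. Take $g$ and $s_1$ from Proposition~\ref{prop:hide}, and put $s_0:=t_c$. An \emph{instance} of a pattern is a row that matches it and has all its slots in $\{s_0,s_1\}$. Compatible patterns have a common instance.

A \emph{frame} for $z=z_0\dots z_{n-1}$ assigns states to the nodes $l^i$ ($i\leq n$) and $l^ir$ ($i<n$). It must respect $\delta$ for the letter $z_i$ at each $l^i$ with $i<n$, and its state at $l^n$ must accept $t_c$. The frame \emph{supports} a pattern $\pi$ over $z$ if, for all $i<n$ and $b\in\{0,1\}$, the state at $l^ir$ accepts $s_b$ whenever the $i$-th entry of $\pi$ is $b$ or $*$. Two observations follow directly:
\begin{itemize}
\item A frame that supports $\pi$ extends to an accepting computation from its root state on every instance of $\pi$.
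\item A frame that supports $\pi$ and $\pi'$ supports $\pi\vee\pi'$.
\end{itemize}
A state \emph{supports} $\pi$ if it is the root state of a frame that supports $\pi$. Two patterns are \emph{equivalent} if they are supported by the same states. The patterns supported by a given state form a regular set. So there are finitely many equivalence classes, and each of them is regular.

For each state $q$ that accepts some row in $\Row(K)$, fix such a row $r_q$. A \emph{spine} is a sequence of transitions $(p_i,c,p_{i+1},q_i)$, $i\in\nat$, such that $p_0\in Q_I$, the sequence $p_0p_1\dots$ satisfies the parity condition, and every $q_i$ accepts some row in $\Row(K)$.

Call a set $\cF$ of patterns \emph{captured} if for every sequence $\pi_0,\pi_1,\dots$ of members of $\cF$ there is a spine in which $q_i$ supports $\pi_i$ for all but finitely many $i$.

\begin{claim}\label{cl:base}
$K$ is captured.
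\end{claim}
\begin{proof}
Given $\pi_0,\pi_1,\ldots\in K$, let $t_i$ be the row that has slot $s_b$ where $\pi_i$ has $b\in\{0,1\}$, and slot $g$ where $\pi_i$ has $*$. Then $\comb(t_0,t_1,\dots)\in L_1$. An accepting computation on this comb gives a spine.

The roots of all slots form an antichain. By Lemma~\ref{lem:states}(2), in all but finitely many rows the states at these roots are unambiguous. By the choice of $g$, the computation restricts on each such row $t_i$ to a frame that supports $\pi_i$.
\end{proof}

\begin{claim}\label{cl:join}
If $\cF$ is captured and $\pi^0,\pi^1\in\cF$ are compatible, then $\cF\cup\{\pi^0\vee\pi^1\}$ is captured.
\end{claim}
\begin{proof}
Let $\pi_0,\pi_1,\dots$ be a sequence in the larger set, and let $I:=\{i\mid\pi_i=\pi^0\vee\pi^1\}$. If $I$ is finite, we may replace these members by $\pi^0$, and we are done. So let $I$ be infinite. For $i\in I$ let $t_i$ be a common instance of $\pi^0$ and $\pi^1$. For $i\notin I$ let $t_i$ be an instance of $\pi_i$.

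For each $f\in\{0,1\}^I$, replace $\pi_i$ by $\pi^{f(i)}$ for all $i\in I$. This gives a sequence in $\cF$. Choose a spine, a number $n=n_f$, and frames with root states $q_i$ that support the members of this sequence for all $i\geq n$. The spine and the frames extend to an accepting computation $\phi_f$ on
\[ \comb(r_{q_0},\dots,r_{q_{n-1}},t_n,t_{n+1},\dots). \]
As $f$ varies, only countably many such trees occur. Since $\cA$ is countably ambiguous, only countably many pairs $(n_f,\phi_f)$ occur.

By the Baire category theorem, there is a pair $(n,\phi)$ such that the set
\[ \{f\in\{0,1\}^I\mid(n_f,\phi_f)=(n,\phi)\} \]
is dense in some basic open set. So for all but finitely many $i\in I$, this set has a member with $f(i)=0$ and a member with $f(i)=1$. For such $i\geq n$, the frame of $\phi$ on the $i$-th row supports both $\pi^0$ and $\pi^1$, and hence their join. For $i\geq n$ outside $I$, it supports $\pi_i$. The spine of $\phi$ is therefore as required.
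\end{proof}

A captured set clearly remains captured when it is closed under equivalence. Start with $K$, and alternately close the set under equivalence and add a missing join of two compatible members. Each added join lies in a new equivalence class, so the process stops. We obtain a captured set $\cC\supseteq K$ that is closed under joins of compatible members. It is a union of equivalence classes, and hence regular.

Suppose that some $\pi\in\cC$ is compatible with a member of $B$. Then $\pi$ has an instance $t\in\Row(B)$. A spine for the constant sequence $\pi,\pi,\dots$ shows that $\cA$ accepts a tree
\[ \comb(r_{q_0},\dots,r_{q_{n-1}},t,t,\dots)\in L_2, \]
which is impossible.

Let $U$ be the set of $\sqsubseteq$-maximal members of $\cC$. It is regular, because $\sqsubseteq$ compares words letter by letter. Two compatible members of $U$ are both equal to their join. Every member of $K$ lies below a member of $U$, since there are finitely many patterns over each word. So $U$ is a cover, and Proposition~\ref{prop:equiv} is proved. \qed

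\section{Undecidability of the Covering Problem}\label{sect:cover}

\begin{prop}\label{prop:cover}
From an instance $(h_1,h_2)$ of $\omega$-PCP one can compute regular sets $K$ and $B$ of patterns such that no member of $K$ is compatible with a member of $B$, and $(K,B)$ has a cover iff $(h_1,h_2)$ has no solution.
\end{prop}

We first associate with each word $u$ a forest of patterns, in which the joins at height $i$ are controlled by the $i$-th letter of $u$. We then combine four such forests so that joins are forced exactly as long as the four words agree.

\subsection{The Forest of a Word}
A \emph{block} is a word of length $10$ over $\{0,1,*\}$ whose positions are indexed by $\ints_5\times\{0,1\}$. For $y\in\ints_5$ and $b\in\{0,1\}$, define two blocks:
\begin{itemize}
\item $\code(y,b)$ has $1$ at $(y,b)$, has $*$ at $(y,1-b)$, and has $0$ elsewhere.
\item $\opn(y)$ has $*$ at $(y,0)$ and $(y,1)$, and has $0$ elsewhere.
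\end{itemize}
The blocks $\code(y,0)$ and $\code(y,1)$ are compatible, and their join is $\opn(y)$. If $y\neq y'$, then $\code(y,b)$ is compatible neither with $\code(y',b')$ nor with $\opn(y')$.

Let $u=\sigma_1\dots\sigma_n\in\{1,2\}^+$. The forest $F(u)$ consists of five complete binary trees of height $n$, with the leaves at height $0$. Each node has a \emph{kind} in $\ints_5$. The five roots have the five different kinds. A node of height $i\geq1$ and kind $y$ has a $0$-child of kind $y$ and a $1$-child of kind $y+\sigma_i$. In particular, siblings have different kinds. Roots are not considered siblings, and each node counts as its own ancestor and descendant.

To each node $\alpha$ we assign a word $W(\alpha)$ of $n+1$ blocks. Let $\alpha$ be a leaf, and let its ancestor of height $i$ have kind $y_i$. Let the ancestor of height $i-1$ be the $b_i$-child of the ancestor of height $i$, so that
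\begin{equation}\label{eq:fit}
y_{i-1}=y_i+b_i\sigma_i\qquad(1\leq i\leq n).
\end{equation}
Then
\[ W(\alpha):=\code(y_1,b_1)\cdots\code(y_n,b_n)\,\code(y_n,0). \]
If $\alpha$ is an inner node, $W(\alpha)$ is the join of the words of its two children. By induction, for a node $\alpha$ of height $k$ and kind $y$:
\begin{enumerate}
\item[(W1)] for $i>k$, block $i$ of $W(\alpha)$ is the same as for any leaf below $\alpha$;
\item[(W2)] the first $k$ blocks contain no $1$, and if $k\geq1$ then block $k$ is $\opn(y)$.
\end{enumerate}

\begin{lem}\label{lem:forest}
The words of siblings are compatible. Conversely, if $W(\alpha)$ and $W(\alpha')$ are compatible and the height of $\alpha$ is at most that of $\alpha'$, then $\alpha$ is a descendant or a sibling of $\alpha'$.
\end{lem}
\begin{proof}
For siblings of height $k$, the first $k$ blocks contain no $1$. Their blocks number $k+1$ are $\code(y,0)$ and $\code(y,1)$ for the same $y$. Their later blocks are equal. So their words are compatible.

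For the converse, suppose that $\alpha$ is not a descendant of $\alpha'$. By block $n+1$, the two nodes have the same root. Let $m$ be the greatest height at which they have different ancestors. It is at least the height of $\alpha'$. These two ancestors are siblings, so they have different kinds $y$ and $y'$.

If the height of $\alpha$ were less than $m$, then block $m$ of $W(\alpha)$ would be $\code(y,b)$ for some $b$. Block $m$ of $W(\alpha')$ would be $\code(y',b')$ or $\opn(y')$, contradicting compatibility. So both nodes have height $m$, and they are siblings.
\end{proof}

\subsection{The Sets \texorpdfstring{$K$ and $B$}{K and B}}
Let $\Gamma:=\{1,2,3,4\}\times\{0,1,2\}$. A \emph{cell} of \emph{track} $\tau$ holding the symbol $\sigma$ is the word $(\tau,\sigma)^{10}$. For $w\in\{0,1,2\}^*$, let $[\tau:w]$ be the sequence of cells of track $\tau$ that spells $w$. Let $R$ be the regular set of all words
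\[ z=[1:h_1(j_1)]\,[2:h_2(j_1)]\cdots[1:h_1(j_m)]\,[2:h_2(j_m)]\,[1:0]\,[2:0]\,[3:u_30]\,[4:u_40], \]
where $j=j_1\dots j_m\in J^+$, $u_3,u_4\in\{1,2\}^+$, $|u_3|$ is even and $|u_4|$ is odd.

Put $u_1:=h_1(j)$ and $u_2:=h_2(j)$. Then track $\tau$ of $z$ spells $u_\tau0$, and has $|u_\tau|+1$ cells. Let $\ell(z)$ be the length of the longest common prefix of $u_1,u_2,u_3,u_4$.

\begin{defi}
A \emph{tuple} over $z\in R$ is a quadruple $\bar\alpha=(\alpha_1,\dots,\alpha_4)$ of nodes $\alpha_\tau\in F(u_\tau)$ that have the same kind and the same height $k\leq\ell(z)$. Its pattern $\pat(\bar\alpha)$ is the pattern over $z$ that puts block $i$ of $W(\alpha_\tau)$ in the $i$-th cell of track $\tau$.

A tuple $\bar\alpha$ is \emph{below} a tuple $\bar\alpha'$ if each $\alpha_\tau$ is a descendant of $\alpha'_\tau$. In this case $\pat(\bar\alpha)\sqsubseteq\pat(\bar\alpha')$.
\end{defi}

Let $K$ be the set of patterns of tuples of height $0$, over all $z\in R$. To recognize $K$, a word automaton checks \eqref{eq:fit} and the last block on each track, and checks that the four values of $y_0$ agree. So $K$ is regular.

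For $\tau\in\{3,4\}$, call cell number $|u_\tau|$ of track $\tau$ the \emph{top cell} of this track. Let $\beta(z)$ be the pattern over $z$ that has $0$ throughout the two top cells and $*$ elsewhere. The set $B:=\{\beta(z)\mid z\in R\}$ is regular. Automata for $K$ and $B$ can be computed from $h_1$ and $h_2$.

\begin{claim}\label{cl:safe}
No pattern of a tuple is compatible with a member of $B$.
\end{claim}
\begin{proof}
Since $|u_3|\neq|u_4|$, the height of the tuple is less than $|u_\tau|$ for some $\tau\in\{3,4\}$. By (W1), its pattern has a $1$ in the top cell of that track.
\end{proof}

\subsection{Instances without a Solution}

\begin{lem}\label{lem:yes}
If $(h_1,h_2)$ has no solution, then $(K,B)$ has a cover.
\end{lem}
\begin{proof}
Call a tuple \emph{maximal} if it is not below any other tuple. Let $U$ be the set of patterns of maximal tuples, over all $z\in R$. Every tuple is below a maximal one, which gives condition (2) of a cover. Condition (3) is Claim~\ref{cl:safe}.

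For condition (1), let $\bar\alpha$ and $\bar\alpha'$ be maximal tuples over $z$ with compatible patterns. Let their heights be $k\leq k'$ and their kinds be $y$ and $y'$. We apply Lemma~\ref{lem:forest} on each track. If $k<k'$, then $\bar\alpha$ is strictly below $\bar\alpha'$, contradicting maximality. If $k=k'$ and $y=y'$, then $\bar\alpha=\bar\alpha'$, because siblings have different kinds.

It remains to exclude the case $k=k'$ and $y\neq y'$. Here $\alpha_\tau$ and $\alpha'_\tau$ are siblings for every $\tau$. So each $u_\tau$ has a $(k+1)$-st letter $\sigma^\tau$. Moreover, $y'-y=\sigma^\tau$ if $\alpha_\tau$ is the $0$-child, and $y'-y=-\sigma^\tau$ otherwise. The residues $1,2,-1,-2$ are distinct modulo $5$. Hence both the letter and the sign are the same on all four tracks. Therefore $k+1\leq\ell(z)$, and the four parents have the same kind. They form a tuple strictly above $\bar\alpha$, again contradicting maximality.

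Finally, we show that $U$ is regular. By Lemma~\ref{lem:konig}, there is $\lambda\in\nat$ with $\ell(z)\leq\lambda$ for all $z\in R$. A pattern over $z\in R$ is in $U$ iff there are $k\leq\ell(z)$ and $y\in\ints_5$ such that:
\begin{itemize}
\item On each track, the first $k$ blocks are those of a node of height $k$ and kind $y$. These depend only on $y$ and on the first $k$ symbols of the track.
\item On each track, with $n=|u_\tau|$, the remaining blocks are
\[ \code(y_{k+1},b_{k+1})\cdots\code(y_n,b_n)\,\code(y_n,0), \]
where $y_k=y$ and \eqref{eq:fit} holds for $k<i\leq n$.
\item For $k<i\leq\ell(z)$, the four values of $y_i$ are not all equal.
\end{itemize}
A finite automaton can check this. It stores the first $\lambda+1$ cells of each track with their blocks, and tests the remaining equations while reading.
\end{proof}

\subsection{Instances with a Solution}

\begin{lem}\label{lem:no}
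If $(h_1,h_2)$ has a solution, then $(K,B)$ has no cover.
\end{lem}
\begin{proof}
Suppose that $U$ is a cover, and let $\cD$ be its downward closure under $\sqsubseteq$. The set $\cD$ is regular and contains $K$, and none of its members is compatible with a member of $B$. Two compatible members of $\cD$ lie below compatible members of $U$, which must be equal. So $\cD$ is closed under joins of compatible members.

The pattern of every tuple belongs to $\cD$, by induction on the height. Indeed, let $\bar\alpha$ have height $k$ with $1\leq k\leq\ell(z)$. The $k$-th letters of the four words $u_\tau$ agree. So the four $0$-children form a tuple, and so do the four $1$-children. Their patterns are compatible by Lemma~\ref{lem:forest}, and their join is $\pat(\bar\alpha)$.

For $z\in R$ and $\tau\in\{3,4\}$, let $\pi_\tau(z)$ be the pattern over $z$ that has $\opn(0)$ in the top cell of track $\tau$ and $\code(0,0)$ in every other cell. We make two observations.
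\begin{enumerate}
\item[(a)] \emph{If $\ell(z)=|u_\tau|$, then $\pi_\tau(z)\in\cD$.} In each forest, start from the root of kind $0$ and follow $0$-children down to height $\ell(z)$. This gives a tuple. Its pattern is $\sqsupseteq\code(0,0)$ in every cell, and by (W2) it has $\opn(0)$ in the top cell of track $\tau$. So it lies above $\pi_\tau(z)$.
\item[(b)] \emph{The patterns $\pi_3(z)$ and $\pi_4(z)$ are not both in $\cD$.} They are compatible, and their join has $\opn(0)$ in both top cells. So the join is compatible with $\beta(z)$.
\end{enumerate}

The set $R':=\{z\in R\mid\pi_3(z)\in\cD\}$ is regular. By (a) and (b), it contains every $z\in R$ with $\ell(z)=|u_3|$, and no $z\in R$ with $\ell(z)=|u_4|$. Let a deterministic automaton with $n$ states accept $R'$.

By Lemma~\ref{lem:konig}, there is $j\in J^+$ such that $h_1(j)$ and $h_2(j)$ have a common prefix $w$ of length $2n+2$. For even $i$ and odd $k$ between $1$ and $2n+2$, let $z_{i,k}\in R$ be the word built from $j$ in which $u_3$ and $u_4$ are the prefixes of $w$ of lengths $i$ and $k$. Then $\ell(z_{i,k})=\min(i,k)$.

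There are $n+1$ choices of $i$. So two of them, say $i<i'$, bring the automaton to the same state at the end of track $3$. Put $k:=i+1$, so that $i<k<i'$. The automaton gives the same answer on $z_{i,k}$ and $z_{i',k}$. But $z_{i,k}\in R'$ and $z_{i',k}\notin R'$, a contradiction.
\end{proof}

Proposition~\ref{prop:cover} follows from Claim~\ref{cl:safe} and Lemmas~\ref{lem:yes} and~\ref{lem:no}.

\section{Uncomputability of the Degree of Ambiguity}\label{sect:final}

Given an instance of $\omega$-PCP, take $K$ and $B$ from Section~\ref{sect:cover}, and form $L_1$, $L_2$ and $L$ as in Section~\ref{sect:patterns}. Parity tree automata for these languages can be computed from the instance.

\begin{prop}\label{prop:gap}
\leavevmode
\begin{enumerate}
\item If the instance has no solution, then $\da(L)=\aleph_0$, and an unambiguous language separates $L_1$ from $L_2$.
\item If the instance has a solution, then $\da(L)=2^{\aleph_0}$, and no countably ambiguous language separates $L_1$ from $L_2$.
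\end{enumerate}
\end{prop}
\begin{proof}
By Propositions~\ref{prop:equiv} and~\ref{prop:cover}, it only remains to show that $L$ is never finitely ambiguous.

Fix $z\in R$. Take a comb whose first row is the row over $z$ with all slots equal to $t_c$, and whose other rows are in $\Row(K)$. Let $v$ be the root of a slot in the top cell of track $3$ of the first row, and graft a tree $s$ at $v$.

If $s$ is not $\{a,c\}$-labeled, the result is not a comb. Otherwise the first row is outside $\Row(K)$, because every member of $K$ has a $1$ in the top cell of track $4$. It is in $\Row(B)$ iff $s=t_c$. So the result is in $L$ iff $s$ belongs to the language $L_{\exists a}$ of $\{a,c\}$-labeled trees with at least one $a$.

Suppose that a finitely ambiguous PTA $\cA$ accepts $L$. Then $L_{\exists a}$ is the union of the languages $L(\cA_q)$, where $q$ ranges over the states that occur at $v$ in accepting computations on these trees. By grafting, each such $\cA_q$ is finitely ambiguous. So $L_{\exists a}$ is finitely ambiguous, contrary to \cite[Section~4]{RT21}.
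\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:pcp} and Proposition~\ref{prop:gap} give $\Sigma^0_1$-hardness, already for weak MSO-definable languages of degree $\aleph_0$ or $2^{\aleph_0}$.

For membership in $\Sigma^0_1$, enumerate all PTA, and test each of them for equivalence with the given automaton and for countable ambiguity. The first test is effective by \cite{Rab69}. The second is effective because MSO over the full binary tree remains decidable with the quantifier ``there are uncountably many sets'' \cite{BKR10}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
By Proposition~\ref{prop:gap}, a language in $\mathfrak{C}$ separates $L_1$ from $L_2$ iff the instance has no solution. Apply Theorem~\ref{th:pcp}.
\end{proof}

\begin{cor}\label{cor:size}
There is no computable function $f$ such that every PTA of size $n$ whose language is countably ambiguous has an equivalent countably ambiguous PTA of size at most $f(n)$.
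\end{cor}
\begin{proof}
Such a bound would turn the enumeration in the proof of Theorem~\ref{th:main} into a decision procedure.
\end{proof}

\section{Conclusion and Open Questions}\label{sect:concl}

The degree of ambiguity of a regular language of infinite trees cannot be computed: no algorithm distinguishes the two infinite degrees. In particular, no decidable family of patterns in automata, and no decidable property of a finite algebra computed from the language, can characterize uncountable ambiguity. Separation is undecidable for every level of the hierarchy below $2^{\aleph_0}$.

The languages $L$ in our reduction always have infinite degree. So Theorem~\ref{th:main} does not settle whether a given language can be tested for $k$-ambiguity, bounded ambiguity or finite ambiguity. By Theorem~\ref{th:sep}, an algorithm for one of these problems could not extend to the corresponding separation problem.

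Our languages also use the power to guess a position in a tree. Is countable ambiguity decidable for complements of deterministic languages, or for languages of game automata? Finally, our separators are unambiguous, but we do not control their complements. Is it decidable whether two regular tree languages are separated by an unambiguous language whose complement is also unambiguous?

\end{document}
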